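\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{tikz}

\begin{document}

\title{Exact equilibrium phase diagram of the spherical $s+p$ spin glass
and the order of its glass-to-glass transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In their Reply to Krakoviack, Crisanti and Leuzzi argued that in the
spherical $3+16$ model a phase with two steps of replica symmetry
breaking pre-empts the transition between two one-step glasses. We
derive rigorously the whole equilibrium phase diagram for all integers
$3\le s<p$ and all temperatures, which so far had been done only at zero
temperature. Above an explicit threshold $p_1(s)\sim4s\ln s$ the two
one-step phases touch at a single point. From there a line of
discontinuous glass-to-glass transitions without latent heat runs to an
end point of type $A_3$ or $A_4$. Continuous breaking occurs at large $p$
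if $s\le13$, and never if $s\ge14$. The transition lines are of order two,
three or seven. A sample meets at most five transitions on cooling, and
the $3+16$ model attains this bound.
\end{abstract}

\maketitle

We study $N$ real spins confined to the sphere $\sum_i\sigma_i^2=N$, with
energy
\begin{equation}
{\cal H}=\sum_{k=s,p}\ \sum_{i_1,\ldots,i_k=1}^N
J^{(k)}_{i_1\ldots i_k}\sigma_{i_1}\cdots\sigma_{i_k},
\end{equation}
where $3\le s<p$ are integers. The couplings are independent centered
Gaussian variables of variance $J_k^2/(2N^{k-1})$. The indices run
independently, as is customary in the rigorous literature.

Equilibrium depends only on $\mu_k=k\beta^2J_k^2/2$, $k=s,p$, which are
also the parameters of a schematic mode-coupling theory
(MCT).\cite{GS} We put $L=(\mu_p/\mu_s)^{1/(p-s)}$ and choose the unit of
energy so that $\mu_k=L^k/T^2$, with $T=1/\beta$. Cooling a sample then
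means lowering $T$ at fixed $L$. Two configurations with overlap $q$ have
energy covariance $Ng(Lq)$, where
\begin{equation}
g(t)=t^s/s+t^p/p .
\end{equation}

For nearby $s$ and $p$ the replica method gives a paramagnet (PM) and a
glass with one step of replica symmetry breaking (1RSB).\cite{CL06} For
large $p-s$, Krakoviack\cite{Kra} proposed glass-to-glass (G-G)
transitions between two 1RSB phases. Crisanti and Leuzzi\cite{Reply}
objected that in the $3+16$ model a 2RSB phase covers the proposed static
line. In Ref.~\onlinecite{CL07} they drew the diagram of that model,
which also contains two phases with a continuous part, called F-1RSB and
1-F-1RSB.

On the rigorous side, Jagannath and Tobasco\cite{JT} reduced the possible
order parameters of any spherical model to a finite-dimensional family.
At $T=0$, Auffinger and Zeng\cite{AZeng} proved that 2RSB occurs, Auffinger
and Zhou\cite{AZ} classified all $s+p$ models, and Zhou\cite{Zhou} treated
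longer mixtures. For $T>0$, Ref.~\onlinecite{AZ} deduces that the number
of RSB steps diverges as $T\to0$ in part of the parameter range, but does
not determine the phases. Aging after a quench has a different
diagram.\cite{Lang} Here we settle the equilibrium problem at every $T>0$.
We make no claim about dynamics.

We use two published results. Let $x(q)$ be the distribution function of
a probability measure on $[0,1]$ whose support has maximum $b/L<1$. Set
$\chi(t)=\beta\int_t^Lx(t'/L)\,dt'$ and
\begin{equation}
D(t)=\int_0^t(t-t')\,\chi(t')^{-2}\,dt'-g(t).
\end{equation}
First, with the normalized measure on the sphere,
$\phi=\lim N^{-1}\overline{\ln Z}$ is the minimum
of\cite{CS,Tal,Chen}
\begin{equation}
\frac\beta2\int_0^Lg''\chi\,dt+\frac\beta2\int_0^b\frac{dt}{\chi}
+\frac12\ln\Big(1-\frac bL\Big).
\label{CS}
\end{equation}
The minimizer is unique, and is characterized by the condition that the
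measure $dx(t/L)$ be carried by the points where $D$ is minimal on
$[0,L)$.\cite{Tal,JT} Its Edwards-Anderson overlap is $q_{\rm EA}=b/L$.
Second, the problem at $T=0$ has a unique solution.\cite{ChenSen,JT0}
Applied to the covariance $g(bq)$, this says that for each $b>0$ there is
exactly one continuous, positive, concave, nonincreasing $\chi$ on $[0,b]$
such that $D'(b)=0$, $D\ge D(b)$, and $-\chi''$ is carried by
$\{D=D(b)\}$. Here $-\chi'(0)$ counts as an atom at $0$.

In both cases the minimum of $D$ is $D(0)=0$. Indeed, let $t_0$ be the
first point of the support, or $t_0=b$ if the support is empty. If
$t_0>0$, then $\chi$ is constant on $[0,t_0]$, and $D'$ is strictly
concave there and vanishes at both ends. This gives $D(t_0)>D(0)$, a
contradiction. The conditions on the concave nonincreasing function $\chi$
therefore read
\begin{equation}
D\ge0,\qquad \chi\ \text{is affine wherever}\ D>0 .
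\label{opt}
\end{equation}
They are completed by $\chi=(L-t)/T$ near $L$ in the first problem, and by
$D(b)=D'(b)=0$ in the second. We call the solution $\chi_b$ of the second
problem the \emph{profile} of $b$, and write
\begin{equation}
\Delta(b)=\chi_b(b),\quad m(b)=-\chi_b'(b^-),\quad
\rho(b)=\Delta^{-2}-g''(b).
\end{equation}
The last quantity, $\rho(b)=D''(b)\ge0$, is the replicon eigenvalue.

By Eq.~(\ref{opt}), any glassy solution restricted to $[0,b]$ is $\chi_b$.
This link with the ground state on a smaller sphere also underlies
Subag's TAP representation.\cite{Subag} Conversely, continue $\chi_b$ by a
straight line of slope $-1/T$. It reaches zero at
\begin{equation}
L=b+T\Delta(b).
\label{ray}
\end{equation}
This solves the problem at $(L,T)$ if and only if $1/T\ge m(b)$ and
$D\ge0$ on $[b,L)$; we then call the line \emph{admissible}. A steeper
line gives a strictly larger $D$. Hence the glassy region is covered by
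straight \emph{rays}, Eq.~(\ref{ray}) with $0<T\le\hat T(b)$, whose ends we
denote by $(\hat L(b),\hat T(b))$. For $T<\hat T(b)$ one has
$q_{\rm EA}=b/L$, so two rays can meet only at an end.

Profiles are built from two kinds of pieces. The first is
$w=(g'')^{-1/2}$; note that $D''$ has the sign of $w-\chi$. With
$\alpha=s-2$, $\gamma=p-2$ and $u=(p-1)t^{p-s}/(s-1)$, the sign of $w''$ is
that of
\begin{equation}
\gamma(\gamma+2)u^2-2[\gamma^2-\gamma+\alpha^2-\alpha-3\alpha\gamma]u
+\alpha(\alpha+2).
\label{quad}
\end{equation}
Thus $w$ is either convex for all $t>0$, or concave exactly between two
simple inflection points $t_-<t_+$. By Rolle's theorem, $w$ minus an affine
function has at most four positive zeros, counted with multiplicity.

The second piece is the affine function $\ell=\ell_{cb}$, positive on
$[c,b]$, such that
\begin{equation}
\int_c^b(\ell^{-2}-g'')\lambda\,dt=0\quad\text{for all affine }\lambda .
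\label{orth}
\end{equation}
This is the condition for $D=D'=0$ at $c$ to imply the same at $b$.
Introduce a rescaled form of the Crisanti-Sommers function,\cite{CS}
\begin{equation}
G(r)=\frac{r\ln r-r+1}{(r-1)^2}=\int_0^1\frac{(1-y)\,dy}{1+(r-1)y},
\end{equation}
which is strictly convex and decreases from $1$ to $0$ on $r>0$. Taking
$\lambda=1$ and $\lambda=b-t$ turns Eq.~(\ref{orth}) into
\begin{align}
\ell(c)\ell(b)&=\frac{b-c}{g'(b)-g'(c)},\nonumber\\
G\Big(\frac{\ell(c)}{\ell(b)}\Big)&=
\frac{g(b)-g(c)-(b-c)g'(c)}{(b-c)[g'(b)-g'(c)]}.
\label{line}
\end{align}
So $\ell_{cb}$ exists, is unique and has negative slope. It is analytic in
$(c,b)$, also across $c=b>0$. Finally, let
\begin{equation}
r(t)=\frac{tg''}{g'}=\frac{s-1+(p-1)t^{p-s}}{1+t^{p-s}},\quad
C(r)=\frac{s+p-1-r}{sp},
\end{equation}
and $r_+=r(t_+)$. We shall prove the following four statements.

(I) The model is paramagnetic exactly for $T\ge T_K(L)$, where
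\begin{equation}
T_K^2=\max_{0<q<1}\frac{g(Lq)}{-\ln(1-q)-q}.
\label{TK}
\end{equation}
The integer $p$ is never equal to
\begin{equation}
p_1(s)=\min_{r:\ sG(r)<1}\frac{r+1-s}{1-sG(r)},
\label{p1}
\end{equation}
and $p_1(s)\sim4s\ln s$ for large $s$. If $p<p_1$, the whole glassy region
is a single 1RSB phase. If $p>p_1$, there is a 2RSB phase, $t_\pm$ exist,
and phases with a continuous part occur if and only if $G(r_+)<C(r_+)$.
For $s\le13$ this holds exactly for $p\ge p_2(s)$, with $p_2(s)$ finite.
For $s\ge14$ it holds for no $p$.

(II) Let $p>p_1$. The equation $G(r(b))=C(r(b))$ has two solutions
$b_1<b_2$. Put $c_0=\max(b_1,t_+)$. Every profile has the form
\begin{equation}
\chi_b=\ell_{0a}\ \text{on}\ [0,a],\quad w\ \text{on}\ [a,c],\quad
\ell_{cb}\ \text{on}\ [c,b],
\label{form}
\end{equation}
and the phase along each ray is given by Table~\ref{tab}. The line $T_K$
has exactly one corner Q, where Eq.~(\ref{TK}) has two maximizers $a_*/L$
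and $b_*/L$. The junction $c=c(b)$ is a decreasing homeomorphism of
$(c_0,b_*]$ onto $[a_*,c_0)$ and solves
\begin{equation}
\ell_{cb}(c)=\Delta(c).
\label{match}
\end{equation}
The rays $c(b)$ and $b$ have the same end, given by
$\ell_{cb}(t)=(\hat L-t)/\hat T$. These ends form an increasing curve,
across which $q_{\rm EA}$ jumps by $(b-c)/L$. It joins Q to the point E with
\begin{equation}
T_E=-1/w'(c_0),\qquad L_E=c_0+T_Ew(c_0).
\label{E}
\end{equation}
The two 1RSB phases touch only at Q. If $t_+<b_1$, then E is of type $A_3$
and the jump is asymptotically proportional to $T-T_E$. If $t_+>b_1$, then
E is of type $A_4$ and the jump is asymptotically proportional to
$(T-T_E)^{1/2}$. As in MCT, type $A_k$ means a $k$-fold root of the
equation for the largest overlap.

\begin{table}[t]
\caption{Phases for $p>p_1$. When $b_1<t_+$, the point $b_F$ is defined by
$c(b_F)=b_1$. When $t_+<b_1$, the second and third rows are absent and 2RSB
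occupies $b_1<b<b_*$. The sequence of rows is the one found at $T=0$ in
Ref.~\onlinecite{AZ}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Rays & Phase & Junctions & $\Delta(b)$\\ \hline
$0<b\le b_1$ & 1RSB$_I$ & $a=c=b$ & $\ell_{0b}(b)$\\
$b_1<b\le t_+$ & F-1RSB & $a=b_1<c=b$ & $w(b)$\\
$t_+<b<b_F$ & 1-F-1RSB & $a=b_1<c<b$ & $\ell_{cb}(b)$\\
$b_F\le b<b_*$ & 2RSB & $a=c<b$ & $\ell_{cb}(b)$\\
$b\ge b_*$ & 1RSB$_{II}$ & $a=c=b$ & $\ell_{0b}(b)$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{figure}[t]
\begin{tikzpicture}[scale=0.98,font=\footnotesize]
\draw[->] (0,0)--(7.6,0) node[below]{$L$};
\draw[->] (0,0)--(0,5) node[left]{$T$};
\draw[very thick] (0,2.3)--(6.2,3.9)--(7,4.9);
\draw[very thick] (3.3,1.2)--(4.4,2.3)--(6.2,3.9);
\draw (0.6,0) node[below]{$b_1$}--(4.4,2.3);
\draw (1.9,0) node[below]{$t_+$}--(3.3,1.2);
\draw (3.9,0) node[below]{$b_F$}--(4.4,2.3);
\draw (5.6,0) node[below]{$b_*$}--(6.2,3.9);
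\fill (3.3,1.2) circle (2pt) node[below right]{E};
\fill (4.4,2.3) circle (2pt) node[above left]{F};
\fill (6.2,3.9) circle (2pt) node[above left]{Q};
\node at (2.6,4.1) {PM};
\node at (1.6,1.8) {1RSB$_I$};
\node[rotate=35] at (2,0.5) {F-1RSB};
\node at (3.15,0.25) {1-F-1RSB};
\node at (5,1.2) {2RSB};
\node at (6.8,1.8) {1RSB$_{II}$};
\end{tikzpicture}
\caption{Sketch, not to scale, of the diagram for $b_1<t_+$. The overlap
$q_{\rm EA}$ jumps across the thick lines and is continuous across the
rays. For $t_+<b_1$ the ray $b_1$ ends at E and the two phases with a
continuous part are absent.}
\label{fig}
\end{figure}

(III) Call a transition of order $n$ if, at fixed $L$, the $n$th derivative
of $\phi$ in $T$ is the first one to jump. Leave out Q, E and the common end
F of the rays $b_1$ and $b_F$ (Fig.~\ref{fig}). Then the line $T_K$, the
line EQ and the ray $b_*$ are of order two. The rays $b_1$ and $b_F$ are of
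order three. If $b_1<t_+$, the ray $t_+$ is of order seven. Elsewhere
$\phi$ is analytic.

(IV) On cooling, the glassy phases appear in the order of Table~\ref{tab},
possibly with omissions, so there are at most five transitions. The $3+16$
model with $2.78\le\mu_{16}/\mu_3\le2.82$ has five, of orders $2,3,7,3,2$.

We begin with the shape of a profile. The argument refines the counting of
intersections used in Refs.~\onlinecite{CS,CL07,JT}. Call a maximal
interval on which $D>0$ a \emph{gap}. On a gap, $\chi$ is one of the lines
(\ref{line}), and $D''$ is analytic, is positive just inside both ends and
has zero mean. Since $D''(0)>0$, there is a first gap, starting at $0$.

Consider any later gap, with line $\ell$. By concavity $\ell\ge\chi$
everywhere. Hence $w-\ell$ is positive near $0$, is negative somewhere in
the first gap, and takes the signs $+,-,+$ in the later gap. This accounts
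for all four zeros. They are therefore simple, and beyond the last one
$\chi\le\ell<w$, so that $D''>0$. It follows that $D$ cannot return to zero
after this gap. So there are at most two gaps, and a second gap ends at
$b$. Outside the gaps $\chi=w$, which proves Eq.~(\ref{form}). We have also
shown that
\begin{quote}
($\ast$) in a profile with two gaps, $w-\ell_{cb}$ has only simple zeros,
$\rho(b)>0$, and prolonging $\ell_{cb}$ keeps $D>0$ for $t>b$.
\end{quote}

Next we need the variation of $\ell=\ell_{cb}$ with its end points. Let
$\langle\lambda,\lambda'\rangle=2\int_c^b\lambda\lambda'\ell^{-3}dt$.
Differentiating Eq.~(\ref{orth}) gives
\begin{equation}
\langle d\ell,\lambda\rangle=D''(b)\lambda(b)\,db-D''(c)\lambda(c)\,dc ,
\label{var}
\end{equation}
where $D''=\ell^{-2}-g''$. For $\theta\ge0$ put
$\langle\lambda,\lambda'\rangle_\theta=\langle\lambda,\lambda'\rangle
+\theta\lambda(c)\lambda'(c)$. Let $K_\theta$ be the affine function with
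$\langle K_\theta,\lambda\rangle_\theta=\lambda(b)$ for all affine
$\lambda$. The choices $\lambda=K_\theta$ and $\lambda=b-t$ show that
\begin{equation}
K_\theta(c)<0<K_\theta(b).
\label{sign}
\end{equation}

Let us now examine the 1RSB candidate $\ell_{0b}$. Write
$n=\ell_{0b}(0)/\ell_{0b}(b)$ and $r=r(b)$. Equations (\ref{line}) and
(\ref{var}) give
\begin{equation}
G(n)=C(r),\qquad \partial_b\ell_{0b}=R(b)K_0,
\label{one}
\end{equation}
where $R(b)=\ell_{0b}(b)^{-2}-g''(b)=(n-r)g'(b)/b$. Thus $R$ is a positive
multiple of the strictly convex function $G-C$ of $r$, and $r(b)$ increases
from $s-1$ to $p-1$. The line $C$ is the chord of $1/(1+r)$ between these
two values, and $G>1/(1+r)$ for $r>1$. So $G<C$ can happen for $r>1$ only
inside this range. The inequality reads $p(1-sG)>r+1-s$, and has a solution
exactly when $p>p_1$.

Borderline cases do not occur. The equation $G=C$ equates $\ln r$ to a
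rational function with rational coefficients, so by Lindemann's theorem it
has no algebraic root $r>1$. A double root would be algebraic, as one sees
by differentiating, and $r_+$ is algebraic too. Hence $p\ne p_1$ and
$b_1\ne t_+$. For $p<p_1$ we have $R>0$ everywhere. For $p>p_1$, $R$ has
simple zeros $b_1,b_2$ and is negative between them.

At these zeros $\partial_b\ell_{0b}=0$, so $R'=D'''(b)$. Therefore
$w-\ell_{0b}$ crosses zero downward at $b=b_1$ and upward at $b=b_2$. It is
positive near $0$ and, by Eq.~(\ref{orth}), changes sign at least twice in
$(0,b)$. So $b_1$ is at least its third zero, and $b_2$ is its fourth.
By Rolle's theorem $t_\pm$ exist, and
\begin{equation}
t_-<b_1,\qquad t_+<b_2,\qquad w'(b_1)<\ell_{0b_1}' .
\label{order}
\end{equation}

Let $\cal A$ be the closed set of those $b$ for which $\ell_{0b}$ is the
profile, that is, gives $D\ge0$ on $[0,b]$. It excludes $(b_1,b_2)$, where
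$D''(b)<0$, and it excludes $b_2$, where $D''(b)=0<D'''(b)$. If $R(b)>0$
and $D>0$ on $(0,b)$, then $b$ is an interior point of $\cal A$, because
$D''>0$ at both ends. This is the case for all small and all large $b$.
Indeed, $g(bq)/g(b)$ then tends in $C^2[0,1]$ to a pure power. For a pure
power $w$ is convex, so $D''$ has exactly two zeros, both inside the
interval, and $D>0$.

A boundary point $b$ of $\cal A$ is thus either $b_1$, or has $D(a)=0$ for
some $a\in(0,b)$. In the latter case $\ell_{0a}=\ell_{0b}$. By ($\ast$),
$R(b)>0$; also $R(a)>0$, since $D\ge0$ forbids a simple zero of $D''$ at
$a$. By Eqs.~(\ref{sign}) and (\ref{one}), $R$ must be negative somewhere
in between. Hence $p>p_1$ and $a<b_1<b_2<b$.

There is at most one such pair. Take two, $(a,b)$ and
$(\tilde a,\tilde b)$, with lines $\ell$ and $\tilde\ell$. If $a=\tilde a$,
the lines coincide and $b=\tilde b$. Suppose $a<\tilde a$. Then
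$D-\tilde D$ is negative at $a$ and positive at $\tilde a$. By ($\ast$) it
is nonpositive at $b$, unless $\tilde\ell$ vanishes first, in which case it
tends to $-\infty$. It thus has two positive zeros and a double zero at
$0$. So $\ell^{-2}-\tilde\ell^{-2}$ has two zeros and $\ell=\tilde\ell$, a
contradiction.

We conclude that ${\cal A}=(0,\infty)$ if $p<p_1$. If $p>p_1$, the set
$\cal A$ must have a boundary point beyond $b_2$. The pair therefore
exists; we call it $(a_*,b_*)$, and ${\cal A}=(0,b_1]\cup[b_*,\infty)$.

We turn to the other profiles, for $p>p_1$. If $a<c$ in Eq.~(\ref{form}),
continuity requires $R(a)=0$, so $a=b_1$, and concavity requires
$c\le t_+$. Conversely, by Eq.~(\ref{order}), $\ell_{0b_1}$ followed by $w$
is the profile whenever $b_1<b\le t_+$. The profiles with one gap are thus
those with $b\le c_0$ or $b>b_*$. All those with $c_0<b\le b_*$ have two
gaps.

For the latter, the restriction to $[0,c]$ is the one-gap profile $\chi_c$.
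This gives Eq.~(\ref{match}) and $c\le c_0$. Equality is impossible:
$w-\ell_{cb}$ would vanish at $c_0$ and be convex beyond it, so it could not
take the signs $+,-,+$. Also $c$ stays away from $0$, since
$\Delta(c)\to\infty$ as $c\to0$.

Set $c(c_0)=c_0$. Then $c(b)$ is continuous on $[c_0,b_*]$. To see this,
let $b_j\to b$ and $c(b_j)\to c$. If $c=b$, both equal $c_0$. If $c<b$, the
profiles converge to $\chi_c$ followed by $\ell_{cb}$. The limit satisfies
Eq.~(\ref{opt}) and has second gap $(c,b)$, so $c=c(b)$ by uniqueness. The
map is also injective. Indeed, by ($\ast$), $\ell_{cb}$ is an admissible
continuation of $\chi_c$ for which $D$ vanishes again, at $b$ only. A
steeper line gives no such zero, and a flatter one is not admissible. Since
$c(b_*)=a_*$, the map is a decreasing homeomorphism. For $b<b_*$ the
profile is not a single line, and Table~\ref{tab} follows.

To obtain the regularity of $c(b)$, put $\kappa=m(b)+\Delta'(c)$, with
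one-sided derivatives at $c=b_1$. This number is positive. If $c<b_1$,
Eq.~(\ref{one}) gives $\Delta'(c)>-m(c)\ge-m(b)$. If $c\ge b_1$, then $c$ is
a simple zero of $w-\ell_{cb}$, and $\kappa\ge m(b)+w'(c)>0$. The
linearization of Eq.~(\ref{match}) is $d\ell(c)=\kappa\,dc$. Together with
Eq.~(\ref{var}) it has the unique solution
\begin{equation}
\frac{d\ell}{db}=\rho(b)K_\theta,\quad
\frac{dc}{db}=\frac{\rho(b)K_\theta(c)}{\kappa},\quad
\theta=\frac{\rho(c)}\kappa .
\label{two}
\end{equation}
By the implicit function theorem, $c$ and $\Delta$ are analytic in each
phase, and each branch extends analytically across $b_F$ and $b_*$.
Moreover,
\begin{equation}
\Delta'(b)=-m(b)+\rho(b)K_\theta(b).
\label{dDelta}
\end{equation}
This also holds for 1RSB, with the interval $[0,b]$ and $\theta=0$, and for
F-1RSB, where $\rho=0$.

The limit $b\to c_0$ needs an expansion. Let $h=(b-c)/2$,
$\bar t=(b+c)/2$ and $y=t-\bar t$. By Eq.~(\ref{orth}), $\ell_{cb}$ is the
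least-squares affine fit to $w$ with weight $(w+\ell)/(w\ell)^2$, which is
constant up to a relative error $O(h)$. Hence, on $[c,b]$,
\begin{align}
w-\ell_{cb}={}&\tfrac12w''(\bar t)\big(y^2-\tfrac13h^2\big)
+\tfrac16w'''(\bar t)\big(y^3-\tfrac35h^2y\big)\nonumber\\
&+O\big(h^3|w''(\bar t)|+h^4\big).
\label{fit}
\end{align}
If $c_0=b_1$, Eq.~(\ref{match}) reads $w(c)-\ell_{0c}(c)=O(h^2)$, and the
left side has a simple zero at $b_1$. So $c(b)$ is analytic at $b_1$,
$c-b_1=O(h^2)$, and
\begin{equation}
w(b)-\Delta(b)=O(h^2),\quad \ell_{cb}'-w'(c_0)\simeq w''(c_0)h .
\label{caseB}
\end{equation}
If $c_0=t_+$, it reads $[w(c)-\ell_{cb}(c)]/h^2=0$. The left side is
analytic, with linear part $w'''(t_+)(\bar t-t_+-h/5)/3$, and
$w'''(t_+)>0$. So $c(b)$ is again analytic, $b-t_+\simeq6h/5$, and
\begin{align}
w(b)-\Delta(b)&\simeq\tfrac2{15}w'''(t_+)h^3,\nonumber\\
\ell_{cb}'-w'(c_0)&\simeq\tfrac3{25}w'''(t_+)h^2 .
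\label{caseC}
\end{align}

We can now locate the ends of all rays. For $c_0<b\le b_*$, ($\ast$) gives
$\hat T(b)=1/m(b)$. We saw that $\ell_{cb}$ is also the flattest admissible
continuation of $\chi_c$, so the rays $c(b)$ and $b$ end together. For
$b=c_0$ the tangent to $w$ is admissible, because $w$ is convex beyond
$c_0$, whereas a flatter line makes $D$ negative at once. This gives
Eq.~(\ref{E}).

The remaining rays, which are all the rays when $p<p_1$, are 1RSB with
$\rho>0$. For them $\hat T=1/m(b)$ as well. Otherwise, start from a very
steep line and flatten it. Since $D''(b)>0$, and $D$ diverges where the
line vanishes, $D$ would first touch zero at some $b'>b$. This would be a
two-gap profile with $c(b')=b$, which does not exist.

The choice $x\equiv1$ satisfies Eq.~(\ref{opt}) exactly for $T\ge T_K$, and
$D$ has a positive zero exactly for $T=T_K$. So the line $T_K$ consists of
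the ends of these remaining rays and of the rays $a_*$ and $b_*$. Along it
$d\ln T_K^2/d\ln L=bg'(b)/g(b)$, which increases with $b$; hence the corner
at Q. Both on the line $T_K$ and on EQ the last segment is
$\ell=(\hat L-t)/\hat T$. Its derivative in $b$, $\rho K_\theta$, is
increasing in $t$ and positive for $t\ge b$. Therefore $\hat T$ and
$\hat L$ increase with $b$ on both lines.

At E the equation for the largest overlap, $D'(t)=0$, is
\begin{equation}
g'(t)-g'(c_0)=T^2\Big[\frac1{L-t}-\frac1{L-c_0}\Big].
\end{equation}
The last segment is tangent to $w$. So $c_0$ is a triple root if
$w''(c_0)\neq0$, and a fourfold root if $c_0=t_+$. The exponents of the jump
follow from Eqs.~(\ref{caseB}) and (\ref{caseC}), since $\ell_{cb}'=-1/T$
on EQ. This proves (II).

To complete (I) we let $p$ vary. Phases with a continuous part exist
exactly when $b_1<t_+$. By Eq.~(\ref{order}) this is equivalent to
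$G(r_+)<C(r_+)$, and to $r_1<r_+$, where $r_1=r(b_1)$. As $p$ grows,
$C=1/s-(r+1-s)/(sp)$ increases, so $r_1$ decreases to $G^{-1}(1/s)$.

The two roots of Eq.~(\ref{quad}) have product
$\alpha(\alpha+2)/[\gamma(\gamma+2)]$, which decreases to $0$, and sum
\begin{equation}
2-\frac{6(\alpha+1)\gamma-2\alpha(\alpha-1)}{\gamma(\gamma+2)} .
\end{equation}
The sum increases to $2$, because its derivative in $\gamma$ has the sign of
$6(\alpha+1)\gamma^2-4\alpha(\alpha-1)(\gamma+1)>0$. The larger root $u_+$
thus increases to $2$, and
\begin{equation}
r_+=\frac{1+u_+}{(s-1)^{-1}+u_+(p-1)^{-1}}
\end{equation}
increases to $3s-3$. Hence the condition $r_1<r_+$, once true, stays true.
It holds for some $p$ if and only if $sG(3s-3)<1$, that is,
\begin{equation}
\ln r<\frac{4(r-1)}{r+3}\quad\text{at}\quad r=3s-3 .
\end{equation}
The left side minus the right side vanishes at $r=1$ and has derivative
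$(r-1)(r-9)/[r(r+3)^2]$. It therefore changes sign once for $r>1$. Since
$\ln36<3.584<140/39$ and $\ln39>3.66>152/42$, the condition is $s\le13$.

For large $s$, put $r=\zeta s\ln s$ in Eq.~(\ref{p1}). Then
$sG\to1/\zeta$, locally uniformly in $\zeta>0$, and the ratio behaves as
$\zeta^2(\zeta-1)^{-1}s\ln s$. Values $\zeta>5$ give more than $4s\ln s$, so
the minimum is asymptotically at $\zeta=2$. This completes (I).

As an illustration take $s=3$. For $p=12$ the larger of the tangents to $G$
at $r=3$ and $r=5$ lies above $C$, while for $p=13$ one has $G(5)<C(5)$.
For $p=14$, $G(r_+)\simeq0.2965>C(r_+)\simeq0.2946$. For $p=15$,
$G(r_+)\simeq0.2922<C(r_+)\simeq0.2947$. So 2RSB starts at $p=13$ and
$p_2(3)=15$. In equilibrium the 1RSB solution is thus exact for
$p=10,11,12$, although the dynamic line already has a swallowtail
there.\cite{Reply} The relevant threshold is the swallowtail of the static
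line, located at $p=12.43$ in Ref.~\onlinecite{CL07}.

We come to the thermodynamics. Let
\begin{equation}
e(b)=\frac12\int_0^b\Big(g''\chi_b+\frac1{\chi_b}\Big)dt,\quad
Y(b)=\int_b^L(L-t)g''dt .
\end{equation}
On the ray $b$, Eq.~(\ref{CS}) gives $\phi=\Psi(b,\beta)$, with
\begin{equation}
\Psi=\beta e(b)+\tfrac12\beta^2Y(b)+\tfrac12\ln(1-b/L).
\end{equation}
The PM corresponds to $b=0$. When $b$ varies, $\chi_b$ changes by an affine
function on each gap, which by Eq.~(\ref{orth}) does not affect $e$ to first
order. The moving junctions contribute nothing, because $\chi_b$ is
continuous. Hence $e'=(\Delta g''+1/\Delta)/2$. With
$\omega(b,y)=[y-w(b)]^2/[2yw(b)^2]$, this gives
\begin{align}
e'(b)&=1/w(b)+\omega(b,\Delta(b)),\nonumber\\
\partial_b\Psi&=\beta\big[\omega(b,\Delta(b))-\omega(b,\beta(L-b))\big].
\label{omega}
\end{align}
In particular $\partial_b\Psi=0$ on the ray. Put $B=\beta+\Delta'(b)$. By
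Eq.~(\ref{dDelta}), $B>0$ inside each ray and on the side $b$ of the lines
$T_K$ and EQ. On the side $c$ of EQ, $B=\kappa>0$. So
$db/d\beta=T\Delta/B>0$, $\phi$ is analytic in each phase, and
\begin{equation}
\partial_\beta\phi=e+\beta Y,\qquad
\partial_\beta^2\phi=Y+\frac{T\Delta^2\rho}{2B}.
\label{heat}
\end{equation}

Consider first EQ, where $\ell_{cb}=\ell=\beta(L-t)$. Equation (\ref{orth})
with $\lambda=\ell$ gives
\begin{equation}
e(b)-e(c)=\beta[Y(c)-Y(b)]=\tfrac12\langle\ell,\ell\rangle ,
\end{equation}
so there is no latent heat. On the side $b$ we have $B=\rho(b)K_\theta(b)$.
Therefore
\begin{equation}
\partial_\beta^2\phi\big|_c-\partial_\beta^2\phi\big|_b=\frac T2\Big[
\langle\ell,\ell\rangle_\theta-
\frac{\langle\ell,K_\theta\rangle_\theta^2}
{\langle K_\theta,K_\theta\rangle_\theta}\Big].
\end{equation}
This is strictly positive by the Cauchy-Schwarz inequality, since
$K_\theta$ changes sign and $\ell$ does not. The same formulas with $c=0$
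and $\theta=0$ apply to the line $T_K$. Both lines are of order two.

On the ray $b_*$, $\Delta$ is continuous and $\rho>0$, so it is enough to
show that $\Delta'$ jumps. Let $\dot\chi$ and $\dot\ell$ be the derivatives
in $b$ of the 2RSB and 1RSB profiles at $b_*$. The profile has no kink at
$c=a_*$, so $\dot\chi$ is continuous. By Eqs.~(\ref{sign}), (\ref{one}) and
(\ref{two}) it has the signs $+,-,+$ at $0,c,b$, so it is not affine. Add
Eq.~(\ref{var}) over $[0,c]$ and $[c,b]$. The terms at $c$ cancel, and
$\langle\dot\chi,\lambda\rangle=\rho(b)\lambda(b)$ on $[0,b]$ for every
continuous $\lambda$ that is affine on both parts. For affine $\lambda$ the
same holds for $\dot\ell$. Thus $\dot\ell$ is the orthogonal projection of
$\dot\chi$ on the affine functions, and
\begin{equation}
\rho\,\dot\ell(b)=\langle\dot\ell,\dot\ell\rangle<
\langle\dot\chi,\dot\chi\rangle=\rho\,\dot\chi(b).
\end{equation}
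Since $\Delta'+m$ equals $\dot\ell(b)$ on one side and $\dot\chi(b)$ on the
other, the transition is of order two.

On the ray $b_1$ the replicon vanishes, so $\partial_\beta^2\phi$ is
continuous. Using $\rho'=2(w'-\Delta')/w^3$ in Eq.~(\ref{heat}), we find
\begin{equation}
\partial_\beta^3\phi=T^2(B_0-2B)/B^2,\qquad B_0=\beta+w'(b_1).
\end{equation}
On the cold side $B=B_0$, either because $\Delta=w$ or by
Eq.~(\ref{caseB}). On the warm side $B>B_0$, by Eq.~(\ref{order}). The third
derivative jumps by $T^2(B-B_0)^2/(B^2B_0)\ne0$.

On the ray $b_F$, the two branches $c_\pm(b)$ pass through $b_1$ with
different slopes, because in Eq.~(\ref{two}) $\theta=0$ for both while
$\kappa$ differs. By Eq.~(\ref{var}),
$\partial_c[\ell_{cb}(b)]=-D''(c)K_0(c)$. The function
$D''(c)=\ell_{cb}(c)^{-2}-g''(c)$ vanishes on the 1-F-1RSB branch, where its
derivative in $c$ is $2\kappa/w^3\neq0$. The two branches of $\Delta$ thus
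differ, to leading order, by a nonzero multiple of $(c_+-c_-)^2$, that is,
of $(b-b_F)^2$. So $\Delta'$ is continuous and $\Delta''$ jumps. As
$\rho>0$, Eq.~(\ref{heat}) shows that the order is three.

For the ray $t_+$, label the F-1RSB branch by $-$ and the 1-F-1RSB branch by
$+$. Let $\epsilon$ be the distance in $\beta$ from the transition, and let
$b_\pm$ solve Eq.~(\ref{ray}) on the two analytic branches. By
Eq.~(\ref{caseC}), $\Delta_+-\Delta_-$ vanishes exactly to third order at
$t_+$, so $b_+-b_-=O(\epsilon^3)$. Since $\Delta_-=w$, Eq.~(\ref{omega})
shows that $e_+-e_-$ vanishes exactly to seventh order. It also shows that
$\partial_b\Psi_-=O((b-b_-)^2)$. Hence
\begin{equation}
\phi_+-\phi_-=\beta\,[e_+(b_+)-e_-(b_+)]+O(\epsilon^9),
\end{equation}
which is a nonzero multiple of $\epsilon^7$ to leading order. This proves
(III).

Finally, let us cool a sample. The vertical line at $L$ meets the interior
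of the ray $b$ exactly when $b<L<\hat L(b)$. It does so at
$T=(L-b)/\Delta(b)$, which decreases with $b$ because $B>0$. The continuous
function $\hat L$ tends to $0$ with $b$ and is increasing throughout if
$p<p_1$. If $p>p_1$, it increases to $L_Q$ on $(0,a_*]$, decreases to $L_E$
on $[a_*,c_0]$, and then increases without bound. So on cooling $b$ grows
toward $L$. Below $T_K$ it does so continuously, except for one upward jump
across EQ when $L_E<L<L_Q$. Every G-G transition moves down
Table~\ref{tab}, which gives the bound in (IV). If $b_1<t_+$ and
$b_*<L<L_E$, the sample crosses the line $T_K$ and all four rays $b_1$,
$t_+$, $b_F$, $b_*$.

It remains to check that this window is open for $s=3$, $p=16>p_2(3)$.
Equation (\ref{quad}) is $224u^2-280u+3$, so $u_+\simeq1.23919$. Then
Eq.~(\ref{E}) gives
\begin{equation}
L_E^{13}=\frac{2u_+}{15}\Big[1+\frac{2(1+u_+)}{1+14u_+}\Big]^{13}
\simeq2.825 .
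\end{equation}
Choose $b$ so that $n=15.3$ in Eq.~(\ref{one}). Then $r\simeq11.5599$ and
$v=b^{13}\simeq2.77896$, so $b>t_+>b_1$ and $R(b)>0$. For the line
$\ell_{0b}$, with $z=(n-1)q/n$,
\begin{equation}
\frac{D(bq)}{q^3\,bg'(b)}=\frac{n-1}{n^2}f(z)-
\frac{1/3+vq^{13}/16}{1+v},
\label{test}
\end{equation}
where $f(z)=[-\ln(1-z)-z]/z^3$. The sign of $D'(bq)$ is that of
$1+v-[n-(n-1)q](q+vq^{14})$. It is positive near $0$, negative at $q=0.70$,
positive at $q=0.72$ and negative just below $q=1$, where it vanishes. As
$D'$ has at most four positive zeros, the only interior minimum of $D$ has
$0.70<q<0.72$. The function $f$ is convex, with $f(2/3)\simeq1.45782$ and
$f'(2/3)\simeq0.190$, so $f>1.4554$ in this range. There the first term of
Eq.~(\ref{test}) exceeds $0.08890$ and the second is below $0.08886$. Hence
$b\in\cal A$ and $b_*^{13}<2.78$. Since $L^{13}=\mu_{16}/\mu_3$, this proves
(IV).

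To sum up, the static conclusion of Ref.~\onlinecite{Reply} holds for every
$s$ and $p$: no line separates two 1RSB phases, and a 2RSB phase lies between
them whenever they are distinct. A discontinuous G-G line does leave the
corner of the paramagnetic boundary, but it has two gaps on its cold side
and carries no latent heat. When continuous breaking is present, this line
includes the arc EF. The static F-1RSB/1-F-1RSB boundary, described as
purely continuous in Ref.~\onlinecite{CL07}, thus has a discontinuous part
as well, and its continuous part is of seventh order. These phases are
confined to $s\le13$. For larger $s$, two steps of replica symmetry breaking
are exact at every temperature, however large $p$ is.

\end{document}
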